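\documentclass[11pt,reqno]{amsart}
\usepackage{hyperref}
\usepackage{enumerate,fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem1}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\di}{\partial}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Fixed points and iterates of holomorphic self-maps]{Fixed points and iterates of holomorphic self-maps on smoothly bounded pseudoconvex domains in $\mathbb C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a holomorphic self-map of a smoothly bounded pseudoconvex domain in $\C^n$ with nonzero Lefschetz number either has a fixed point or has compactly divergent iterates. Thus a conjecture of Abate, which is false for general taut domains, is true whenever the boundary is smooth. As a consequence, the Wolff-Denjoy theorem holds in its classical form on every contractible pseudoconvex domain of finite type, and on many of infinite type.
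\end{abstract}
\maketitle

\section{Introduction}

The iteration theory of holomorphic maps on bounded domains begins with the following result on the unit disk $\Delta$.

\begin{theorem1}[Wolff-Denjoy \cite{Wolff, Denjoy}, 1926]
If a holomorphic map $\phi:\Delta\to\Delta$ has no fixed point, then its iterates $\phi^k$ tend locally uniformly to a single point of $\di\Delta$.
\end{theorem1}

The same statement is known in $\C^n$ for, among others,
\begin{itemize}
\item the ball (Herv\'e \cite{Herv});
\item strongly convex domains (Abate \cite{A1});
\item contractible strongly pseudoconvex domains (Huang \cite{Hua}).
\end{itemize}
The theorem has two halves. The first says that the iterates of a map without fixed points are \emph{compactly divergent}: for each compact set $Z$ one has $\phi^k(Z)\cap Z=\emptyset$ for all large $k$. The second says that compactly divergent iterates converge to one boundary point.

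On weakly pseudoconvex domains, progress has mostly concerned the second half. Khanh and Thu \cite{KT} proved it for a large class of Kobayashi complete domains of finite and infinite type. Bharali and Zimmer \cite{BZ} removed the completeness assumption, and Bharali and Maitra \cite{BM} extended the result to taut visibility domains. These theorems leave open whether a map with relatively compact orbits has a fixed point.

Abate \cite{A3} conjectured that the first half holds on every taut acyclic manifold. He proved it in dimension at most two, and with periodic points in place of fixed points in all dimensions. It also holds for convex domains \cite{A2} and for some special domains in $\C^3$ \cite{CCS}. However, Abate and Heinzner \cite{AH} disproved the conjecture in general. We show that it is true for all smoothly bounded domains, with no condition on the type of the boundary. Recall that the Lefschetz number of a self-map $\phi$ of $\Om$ is
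$$\Lambda(\phi)=\sum_j(-1)^j\operatorname{trace}\big(\phi_*:H_j(\Om;\mathbb Q)\to H_j(\Om;\mathbb Q)\big).$$
If $\Om$ is contractible, or only rationally acyclic, then $\Lambda(\phi)=1$ for every $\phi$.

\begin{theorem}\label{main}
Let $\Om\subset\C^n$ be a bounded domain and let $\phi:\Om\to\Om$ be holomorphic. Assume that
\begin{enumerate}
\item[(i)] $\Om$ is pseudoconvex with $C^\infty$-smooth boundary; and
\item[(ii)] $\Lambda(\phi)\neq0$.
\end{enumerate}
Then $\phi$ has no fixed point in $\Om$ if and only if $\{\phi^k\}$ is compactly divergent.
\end{theorem}

Some comments on the hypotheses are in order. A smoothly bounded domain is taut exactly when it is pseudoconvex (see \cite{KR}). Smoothness cannot be dropped even at a single point. Indeed, the domain of \cite{AH} is bounded, contractible, pseudoconvex, and strongly pseudoconvex except at one boundary point, and it has a periodic automorphism without fixed points. A rotation of an annulus shows that (ii) is needed. Finally, compact divergence cannot be improved to convergence in this generality, even for convex domains without analytic discs in the boundary \cite{BO}.

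Theorem~\ref{main} implies that, on a contractible smoothly bounded pseudoconvex domain, a holomorphic self-map with a periodic point has a fixed point. Together with the known results on the second half, it gives the full Wolff-Denjoy theorem. Following \cite{Kha,KT}, we say that $\Om$ has the \emph{$f$-property} if for small $s>0$ there are plurisubharmonic $C^2$ functions $\psi_s$ on $\Om$, with $|\psi_s|\le1$, such that $i\di\bar\di\psi_s\gtrsim f(1/s)^2\,\mathrm{Id}$ and $|\nabla\psi_s|\lesssim 1/s$ within distance $s$ of $\di\Om$.

\begin{corollary}\label{cor1}
Let $\Om\subset\C^n$ be a smoothly bounded pseudoconvex domain which is contractible, or only rationally acyclic. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\Om$ is of finite type (for instance, $\di\Om$ is real-analytic);
\item[(b)] $\Om$ has the $f$-property with $\displaystyle\int_1^\infty\frac{\ln t}{tf(t)}\,dt<\infty$;
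\item[(c)] $\Om$ is a visibility domain in the sense of \cite{BM}.
\end{enumerate}
Then the iterates of every holomorphic self-map of $\Om$ without fixed points converge, uniformly on compact sets, to a point of $\di\Om$.
\end{corollary}

Huang's proof in the strongly pseudoconvex case rests on the boundary behavior of extremal discs. Our proof uses no boundary regularity of any holomorphic map. We show that a map with a relatively compact orbit never moves a point near $\di\Om$ straight outward along the normal (Proposition~\ref{schwarz}), and then apply the Lefschetz fixed point theorem. In Section 2 we attach to such a map a plurisubharmonic extremal function, and prove that it decreases along inner normals up to an error which is a power of the boundary distance. In Section 3 we remove the error by means of an extremal problem for holomorphic functions.

We write $\lesssim$ and $\gtrsim$ for inequalities up to a positive multiplicative constant, and $\approx$ when both hold. We denote by $\delta(z)$ the Euclidean distance from $z$ to $\di\Om$, and by $K_\Om$ and $k_\Om$ the Kobayashi metric and distance. Powers of complex numbers are principal values.

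\section{Inward cones and the extremal function}

From now on $\Om$ satisfies (i) of Theorem~\ref{main}. After a dilation we may assume that it lies in the unit ball. Let $r$ be a smooth defining function with $r=-2\delta$ in $\Om$ near $\di\Om$, and write $r_j=\di r/\di z_j$ and so on. Near $\di\Om$, the inner unit normal is $\nu=-(\bar r_1,\dots,\bar r_n)$. We set
$$a(z,v)=\langle v,\nu(z)\rangle=-\sum r_j(z)v_j,\qquad L(X)=\sum r_{j\bar k}(z)X_j\bar X_k,$$
so that $d\delta_z(v)=\Re a(z,v)$. A \emph{collar} is a set $\{z\in\Om:\delta(z)<s\}$ with $s>0$ small.

By the theorem of Diederich and Forn\ae ss \cite{DF}, there are a smooth defining function $\rho$ and $0<\eta<1$ such that
$$\lambda=(-\rho)^\eta\approx\delta^\eta$$
is strictly plurisuperharmonic on $\Om$.

For a function $g$ defined near $0\in\C$ put $Dg=\di_\zeta\di_{\bar\zeta}g(0)$. If $g$ is real and $C^2$, Taylor's formula shows that
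\begin{equation}\label{taylor}
Dg<0\ \Longrightarrow\ g+\Re p\le g(0)\text{ near $0$ for some holomorphic polynomial $p$ with $p(0)=0$.}
\end{equation}

\begin{definition}
A set $E\subset\C^n\times\C^N$ \emph{lifts at} $(z,w)\in E$ if for every $X\in\C^n$ there is a holomorphic germ $w(\zeta)$ with $w(0)=w$ and $(z+\zeta X,w(\zeta))\in E$ for all small $\zeta\in\C$.
\end{definition}

The first lemma is a substitute for a holomorphic vector field pointing into $\Om$. The computation in Step 1 is a version of the observation of Boas and Straube \cite{BS} that D'Angelo's one-form is closed on the null space of the Levi form.

\begin{lemma}\label{cone}
For every $0<\theta<\pi/2$ there are a collar $U$, a constant $C_\theta$ and a closed subset $\Gamma$ of $U\times\C^n$ such that
\begin{enumerate}
\item[(i)] $|v|\le C_\theta|a(z,v)|$ and $|\arg a(z,v)|\le\theta$ whenever $(z,v)\in\Gamma$ and $v\ne0$;
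\item[(ii)] $(z,te)\in\Gamma$ whenever $z\in U$, $t\ge0$ and $|e-\nu(z)|\le1/C_\theta$;
\item[(iii)] $\Gamma$ lifts at each of its points.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $z\in\di\Om$ and let $X$ be a unit \emph{null vector}, that is, $\di r(X)=0$ and $L(X)=0$. We claim that for every holomorphic germ $v(\zeta)$ with $a(z,v(0))\ne0$,
\begin{equation}\label{null}
D\log a(z+\zeta X,v(\zeta))\ \text{ is real and has modulus at most $C_0$},
\end{equation}
where $C_0$ depends only on $\Om$.

By pseudoconvexity there is $\beta\in\C$ with $\sum_k r_{j\bar k}\bar X_k=\beta r_j$ for all $j$. With $v=v(0)$ and $Y=v'(0)$, we have at $\zeta=0$
$$\di_{\bar\zeta}a=\beta a,\qquad \di_\zeta a=-\sum r_{jl}v_jX_l-\sum r_jY_j,\qquad Da=-\sum r_{j\bar kl}v_j\bar X_kX_l-\beta\sum r_jY_j.$$
Hence $D\log a=\ell(v)/a(z,v)$, where $\ell$ is the complex linear form
$$\ell(v)=-\sum r_{j\bar kl}v_j\bar X_kX_l+\beta\sum r_{jl}v_jX_l.$$
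Suppose that $\Re a(z,w)=0$. Take a curve $z(s)$ in $\di\Om$ through $z$ with velocity $w$, and a complex tangent vector field $X(s)$ along it with $X(0)=X$. Differentiating $\sum r_jX_j=0$ gives $\sum r_j\dot X_j=-\sum r_{jl}w_lX_j+\overline{\beta a(z,w)}$. Therefore
$$\frac{d}{ds}\Big|_{s=0}L(X(s))=2\Re\Big(\sum r_{j\bar kl}w_lX_j\bar X_k+\beta\sum r_j\dot X_j\Big)=-2\Re\ell(w).$$
This derivative vanishes, since $L(X(s))\ge0=L(X)$. So $\Re\ell$ is a real multiple of $\Re a(z,\cdot)$. By complex linearity, $\ell=\gamma\,a(z,\cdot)$ with $\gamma=\ell(\nu(z))$ real and bounded. This proves \eqref{null}.
\smallskip

\noindent{\bf Step 2.} Put
$$g(z,v)=\log\frac{|v|}{|a(z,v)|},\qquad \psi(z)=|z|^2+Ar(z)+Br(z)^2,$$
and let $M\ge2$. We shall choose the constants $M$, $A$, $B$ in this order. Consider triples $(z,v,X)$ with $z$ near $\di\Om$, $|v|=|X|=1$ and $|a|\ge M^{-1}e^{-3M}$, where $a=a(z,v)$. For $y\in\C$, a subscript $y$ will denote restriction to the disc $\zeta\mapsto(z+\zeta X,v+y\zeta\nu(z))$. We have
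\begin{equation}\label{first}
\di_\zeta g_y(0)=-\frac{1-|a|^2}{2a}\,y+\di_\zeta g_0(0),\qquad |\di_\zeta g_0(0)|\lesssim\frac1{|a|}.
\end{equation}
So when $|a|\le1/M$ there is a unique $y=y^*$, continuous in $(z,v,X)$, with $\di_\zeta g_y(0)=M\di\psi(X)$. We want to arrange that
\begin{equation}\label{second}
D(g-M\psi)_{y^*}<0,\qquad D\big(\pm\arg a-\tfrac\theta3\psi\big)_y<0\quad\text{for }y\in\{0,y^*\},
\end{equation}
the conditions on $y^*$ being imposed only when $|a|\le 1/M$.

Let $z\in\di\Om$. Then $D\psi_y=1+AL(X)+2B|\di r(X)|^2$, and $y^*$ does not depend on $B$. If moreover $\di r(X)=0$, then $y^*$ does not depend on $A$ either, and $|\di\psi(X)|\le1$. In this case \eqref{first} gives $|y^*|\le C_1$ with $C_1$ independent of $M$. If $X$ is null, \eqref{null} now yields $Dg_{y^*}\le C_1^2+C_0$ and $D(\arg a)_y=0$. We fix $M>C_1^2+C_0$, so that \eqref{second} holds for null vectors.

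The triples with $z\in\di\Om$ and $\di r(X)=0$ form a compact set on which $L(X)\ge0$. Hence \eqref{second} holds for all of them if $A$ is large. With $A$ fixed, the same compactness argument shows that \eqref{second} holds for all triples with $z\in\di\Om$ if $B$ is large. By continuity it holds for $z$ in a collar $U$, on which we may also assume that $-\frac12<\psi<2$.
\smallskip

\noindent{\bf Step 3.} Let $\Gamma$ consist of $U\times\{0\}$ and of all $(z,v)\in U\times\C^n$ with $a(z,v)\neq0$ and
\begin{equation}\label{Gamma}
g(z,v)\le\log M+M(1+\psi(z)),\qquad |\arg a(z,v)|\le\tfrac\theta3(1+\psi(z)).
\end{equation}
This set is closed and satisfies (i) and (ii). It lifts trivially where $v=0$, so in proving (iii) we may assume that $|v|=|X|=1$.

If the first inequality of \eqref{Gamma} is strict, put $v(\zeta)=v$. Otherwise $|a|\le1/M$, and we put $v(\zeta)=v+(y^*\zeta+y'\zeta^2)\nu(z)$. Since the coefficient of $y$ in \eqref{first} is nonzero, we can choose $y'$ so that the Taylor expansion of $g-M\psi$ along this disc has no $\zeta^2$ term. This choice does not affect first derivatives or the quantities in \eqref{second}. Hence $g-M\psi$ has a local maximum at $\zeta=0$. In both cases the first inequality persists for small $\zeta$.

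If the second inequality is strict, we are done. If not, replace $v(\zeta)$ by $e^{\pm ip(\zeta)}v(\zeta)$. This leaves $g$ unchanged and adds $\Re p$ to $\pm\arg a$. By \eqref{second} and \eqref{taylor}, the second inequality persists for a suitable $p$.
\end{proof}

Now fix a nonempty compact set $Z\subset\Om$. All constants below may depend on $\Om$ and $Z$. Since $k_\Om(z,w)\gtrsim|z-w|$, for small $\kappa_0>0$ the function
$$\chi(z)=\min\{0,\,k_\Om(z,Z)-\kappa_0\}$$
has compact support in $\Om$. It is then Lipschitz for the Euclidean distance.

\begin{definition}
The \emph{extremal function} of $Z$ is
$$u=\sup\{w:\ w\text{ is plurisubharmonic on $\Om$ and }w\le\chi\}.$$
We write $m=-u$.
\end{definition}

\begin{lemma}\label{extremal}
The function $u$ is plurisubharmonic, and
$$\delta\lesssim m\lesssim\delta^\eta,\qquad |u(z)-u(z')|\le C_2|z-z'|^\eta .$$
If $\phi:\Om\to\Om$ is holomorphic and $\phi(Z)\subset Z$, then $m\circ\phi\ge m$.
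\end{lemma}

\begin{proof}
Since $\chi$ is continuous, the upper regularization of $u$ is a competitor, so $u$ is plurisubharmonic. Hopf's lemma gives $m\gtrsim\delta$. A large multiple of $-\lambda$ is a competitor, so $m\lesssim\delta^\eta$.

For the H\"older estimate we use Walsh's translation argument \cite{Wa}. Let $y\in\C^n$ be small and $C$ large. The function $\max\{u,\,u(\cdot+y)-C|y|^\eta\}$ on $\{\delta>|y|\}$ equals $u$ where $\delta<2|y|$. Extended by $u$, it is plurisubharmonic on $\Om$, and it is at most $\chi$ because $\chi$ is Lipschitz. So it is at most $u$.

Finally, $\phi$ does not increase $k_\Om(\cdot,Z)$. Thus $u\circ\phi\le\chi\circ\phi\le\chi$, and hence $u\circ\phi\le u$.
\end{proof}

To compare $u$ with its inward translates, we first truncate them. Given a collar $U$ and $\kappa>0$, let
$$G=\{(z,w)\in U\times\C^n:\ \Re a(z,w)\ge\kappa|w|\}.$$
There is $s_0>0$ such that $z+w\in\Om$ and $\delta(z+w)\ge\kappa|w|/2$ whenever $(z,w)\in G$ and $|w|\le2s_0$. Choose $c>0$ so small that $u\le-5c$ on $\{\delta\ge\kappa s_0/2\}$, on $\Om\setminus U$ and on the support of $\chi$. Then
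\begin{equation}\label{P}
P(z,w)=\begin{cases}\max\{u(z+w),-5c\}&\text{if }|w|\le2s_0,\\ -5c&\text{if }|w|\ge s_0\end{cases}
\end{equation}
is a well-defined, continuous, negative function on $G$. It is subharmonic along every holomorphic disc contained in $G$.

\begin{lemma}\label{envelope}
Let $0<\tau<c$ and $0<b\le5$, and let $V\subset U$ be an open set containing $\{-c\le u\le-\tau\}$. Let $E\subset V\times\C^N$, and let $Q:E\to(-\infty,0]$ be continuous and subharmonic along holomorphic discs in $E$. Assume that
\begin{enumerate}
\item[(i)] $E$ lifts at each point where $Q>-5c$;
\item[(ii)] for each $t>-5c$, the projection $\{Q\ge t\}\to V$ is proper;
\item[(iii)] $Q\le-bc$ at all points of $E$ lying over $\{u=-c\}$.
\end{enumerate}
Then $Q(z,w)\le b(u(z)+\tau)$ for all $(z,w)\in E$ with $-c<u(z)<-\tau$.
\end{lemma}

\begin{proof}
Let $W(z)$ be the maximum of $-5c$ and the supremum of $Q$ on the fiber of $E$ over $z$. By (ii), $W$ is upper semicontinuous on $V$, and the supremum is attained wherever $W>-5c$. At such a point $z$, (i) gives for each $X$ a subharmonic minorant of $W(z+\zeta X)$ which equals $W(z)$ at $\zeta=0$. So $W$ has the local sub-mean value property on complex lines through $z$. This property is trivial where $W=-5c$. Thus $W$ is plurisubharmonic.

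By (iii) and $W\le0$, we have $W/b-\tau\le u$ on the boundary of $O=\{-c<u<-\tau\}$. The function equal to $\max\{u,W/b-\tau\}$ on $O$ and to $u$ elsewhere is therefore plurisubharmonic. It is at most $\chi$, because $\chi=0$ on $O$. Hence it is at most $u$.
\end{proof}

Let $S=\{\zeta\in\C:|\arg\zeta|\le9\pi/20\}\cup\{0\}$. The next proposition says that $m$ almost increases in inward directions. A short inward translation may decrease $m$ at points of $\{u=-c\}$, but a long one increases it by a definite amount. The idea is to average over many lengths, so that the gain pays for the losses.

\begin{proposition}\label{monotone}
There are $0<\alpha<1$ and $s_1>0$ such that
$$m(z_0+\zeta e)\ge\big(1-\delta(z_0)^\alpha\big)\,m(z_0)$$
whenever $\delta(z_0)<s_1$, $e$ is a unit vector with $|e-\nu(z_0)|\le s_1$, $\zeta\in S$ and $|\zeta|\le s_1$.
\end{proposition}

\begin{proof}
Take $U$ and $\Gamma$ from Lemma~\ref{cone} with $\theta=\pi/100$, and let $\beta=1/50$. Define $G$, $s_0$, $c$ and $P$ with $\kappa=\cos(47\pi/100)/C_\theta$. Fix $q>1$ so large that
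\begin{equation}\label{q}
C_2s_0^\eta\sum_{i\ge1}2^iq^{-i\eta}\le c.
\end{equation}
Let $\delta_0=\delta(z_0)$ be small, and let $J$ be the largest integer with $q^J\le\delta_0^{-\beta\eta/2}$. Then $J\ge2$, and $2^{1-J}\le\delta_0^\alpha$ for a fixed $\alpha\in(0,1)$. Write $\zeta=\xi|\zeta|$ with $\xi\in S$ and $|\xi|=1$, and let $0<\tau<m(z_0)$. We apply Lemma~\ref{envelope} with $V=U$ and
\begin{gather*}
E=\{(z,v,H)\in\Gamma\times\C:\ \Re H\ge\lambda(z)/\lambda(z_0)\},\\
Q=\frac{\sum_{j=0}^J2^{-j}P(z,w_j)}{\sum_{j=0}^J2^{-j}}-\tau\Re H^{1/2},\qquad w_j=\xi H^{j\beta/J}v.
\end{gather*}
Here $(z,w_j)\in G$, because $9\pi/20+\beta\pi/2+\theta=47\pi/100$.

The set $E$ lifts everywhere: we lift $v$ by Lemma~\ref{cone}, and $H$ by \eqref{taylor} applied to $\lambda$. Where $Q>-5c$, the number $H$ is bounded and $|w_j|<s_0$ for some $j$. Over a compact subset of $U$ we also have a positive lower bound for $|H|$, and hence an upper bound for $|v|$. This gives conditions (i) and (ii) of Lemma~\ref{envelope}.

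For (iii), let $(z,v,H)\in E$ with $u(z)=-c$. Since $\lambda(z)\gtrsim1$ and $\delta_0$ is small, $|H|\ge\delta_0^{-\eta/2}$. Thus $|w_{j+1}|\ge q|w_j|$. The numbers $d_j=P(z,w_j)+c$ satisfy
$$d_j\le\min\{c,\,C_2|w_j|^\eta\}\quad\text{if }|w_j|<s_0,\qquad d_j=-4c\quad\text{if }|w_j|\ge s_0.$$
Let $l$ be the first index with $|w_l|\ge s_0$, or $l=J+1$ if there is none. Then $|w_{l-1-i}|\le s_0q^{-i}$ for $0\le i<l$, and \eqref{q} gives
$$\sum_{j<l}2^{-j}d_j\le2^{1-l}(c+c)=4c\,2^{-l}.$$
If $l\le J$, this is cancelled by the term $j=l$, and all later terms are negative. So in every case $\sum_{j=0}^J2^{-j}d_j\le2^{1-J}c$. Hence (iii) holds with $b=1-2^{1-J}$.

The point $(z_0,|\zeta|e,1)$ belongs to $E$, and there all $w_j$ equal $\zeta e$. Lemma~\ref{envelope} gives
$$u(z_0+\zeta e)-\tau\le(1-2^{1-J})(u(z_0)+\tau).$$
It remains to let $\tau\to0$.
\end{proof}

Next we show that $m$ gains a definite factor after a translation only slightly longer than $\delta$.

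\begin{proposition}\label{growth}
For every $0<\ep<1$ there is $s_2>0$ such that
$$m(z_0+se)\ge4m(z_0)$$
whenever $\delta(z_0)^{1-\ep}\le s\le s_2$ and $e$ is a unit vector with $|e-\nu(z_0)|\le s_2$.
\end{proposition}

\begin{proof}
Let $\beta=1-\ep/10$, and choose $0<\theta\le\pi/12$ with $\theta_1:=\beta(\pi/2+2\theta)+\theta<\pi/2$. Take $U$ and $\Gamma$ from Lemma~\ref{cone}. For $(z,v)\in\Gamma$ and $H\in\C$ we have $|Hv|\le C_\theta|Ha(z,v)|$ and
$$\rho(z-Hv)-\rho(z)=|\nabla\rho(z)|\Re\big(Ha(z,v)\big)+o(|Hv|),$$
uniformly as $\delta(z)+|Hv|\to0$. After shrinking $U$, we can therefore find $s_3>0$ such that
\begin{equation}\label{arg}
|Hv|\le s_3\ \text{ and }\ \rho(z-Hv)>\rho(z)\quad\Longrightarrow\quad|\arg H|<\frac\pi2+2\theta\ \text{ and }\ \di\rho_{z-Hv}(v)\neq0.
\end{equation}
Define $G$, $s_0$, $c$ and $P$ with $\kappa=\cos\theta_1/C_\theta$. Let $d>0$ be the smaller of $s_3$ and the distance from $\{u=-c\}$ to $\C^n\setminus\{u\le-c/2\}$.

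Let $\delta_0=\delta(z_0)$, which is small if $s_2$ is, and let $0<\tau<\min\{c/2,m(z_0)\}$. Choose $\tau'>0$ so small that $\Om'=\{\rho<-\tau'\}$ contains $\{u\le-\tau\}$ and has smooth boundary. This boundary is strongly pseudoconvex. We apply Lemma~\ref{envelope} with $V=U\cap\Om'$ and
\begin{gather*}
E=\{(z,v,H)\in\Gamma\times\C:\ z\in V,\ |Hv|\le s_3,\ z-Hv\notin\Om'\},\\
Q=P(z,RH^\beta v)-\delta_0^2\Re H^{1/2},\qquad R=\frac{s}{2\delta_0}\ge\frac12\delta_0^{-\ep}.
\end{gather*}
By \eqref{arg}, on $E$ we have $(z,RH^\beta v)\in G$ and $\Re H^{1/2}\ge|H|^{1/2}/2$.

We claim that $Q\le-5c$ wherever $|Hv|\ge d$. If $|H|\ge\delta_0^{-5}$, then $Q\le-\delta_0^{-1/2}/2\le-5c$. If $|H|<\delta_0^{-5}$, then
$$|RH^\beta v|=R|H|^{\beta-1}|Hv|\ge\tfrac12\delta_0^{-\ep/2}d\ge s_0,$$
and the claim follows from \eqref{P}. In particular, condition (iii) of Lemma~\ref{envelope} holds with $b=5$.

Now consider a point of $E$ where $Q>-5c$. By the claim, $|Hv|<s_3$ there. Given $X$, take $v(\zeta)$ from Lemma~\ref{cone}. If $z-Hv\notin\overline{\Om'}$, we keep $H$ constant. If $z-Hv\in\di\Om'$, strong pseudoconvexity provides a germ of a smooth complex hypersurface through this point which is tangent to $\di\Om'$ and misses $\Om'$. By \eqref{arg}, $v$ is transversal to it. The implicit function theorem then gives a holomorphic $H(\zeta)$ with $H(0)=H$ such that $z+\zeta X-H(\zeta)v(\zeta)$ stays on the hypersurface. This proves (i).

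Where $Q>-5c$, both $H$ and $H^\beta v$ are bounded, while $|Hv|\ge\operatorname{dist}(z,\di\Om')$. Since $\beta<1$, over a compact subset of $V$ this bounds $|H|$ from below, and hence $|v|$ from above. This proves (ii).

Since $z_0-2\delta_0e\notin\Om$, the point $(z_0,2\delta_0e,1)$ belongs to $E$. Applying Lemma~\ref{envelope} and letting $\tau\to0$, we obtain $m(z_0+se)\ge5m(z_0)-\delta_0^2$. By Lemma~\ref{extremal}, $\delta_0^2\le m(z_0)$ when $\delta_0$ is small.
\end{proof}

From now on we fix $\ep=\alpha/100$, where $\alpha$ is the exponent of Proposition~\ref{monotone}.

\begin{corollary}\label{C2}
Let $x\in\Om$ and let $e$ be a unit vector, with $\delta=\delta(x)$ and $|e-\nu(x)|$ sufficiently small. Then the function $\mu(\zeta)=m(x+\delta\zeta e)/m(x)$ satisfies, for a constant $C>0$,
\begin{align}
\mu(\zeta)&\ge1-\delta^\alpha-C|\zeta|^{10/11}&&\text{for }|\zeta|<1,\label{holder}\\
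\mu(t)&\ge1-\delta^\alpha+C^{-1}(\delta^\ep t)^{10/9}&&\text{for }0<t\le\delta^{-\ep}.\label{hopf}
\end{align}
\end{corollary}

\begin{proof}
The function $1-\delta^\alpha-\mu$ is subharmonic and at most $1$ on $\Delta$. By Proposition~\ref{monotone}, it is nonpositive on $S\cap\Delta$. The sector $\Delta\setminus S$ has opening $11\pi/10$, so the harmonic measure of its circular side is $\lesssim|\zeta|^{10/11}$. This gives \eqref{holder}.

Let $T=\delta^{-\ep}$. By Proposition~\ref{growth}, $\mu(T)\ge4$. Proposition~\ref{monotone}, applied at the point $x+\delta Te$, then gives $\mu\ge2$ on the disc $|\zeta-2T|\le T/2$. So $\mu-1+\delta^\alpha$ is superharmonic and nonnegative on $S\cap\{|\zeta|<3T\}$, and it is at least $1$ on that disc. Since $S$ has opening $9\pi/10$, the harmonic measure of the disc at $t\in(0,T]$ is $\gtrsim(t/T)^{10/9}$. This gives \eqref{hopf}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

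We first need to know that $\delta$ is almost constant on small Kobayashi balls. Estimates of this kind for the Kobayashi metric in the normal direction appear in \cite{Fu,PZ}. We include a short proof of the form we use.

\begin{lemma}\label{kob}
For every integer $N\ge2$, the function $(-\rho)^{1/N}$ is Lipschitz with respect to $k_\Om$.
\end{lemma}

\begin{proof}
Let $\Psi:\Delta\to\Om$ be holomorphic, and put $g=-\rho\circ\Psi$, $\delta=\delta(\Psi(0))$ and $s=\delta^{1/N}/2$. By Cauchy's estimates, the derivatives of $g$ of order $N$ are bounded on $\{|\zeta|\le1/2\}$, independently of $\Psi$. So the Taylor polynomial $T$ of $g$ of degree $N-1$ at $0$ satisfies $|T|\le g+C\delta$ on $\{|\zeta|\le s\}$. Since $g^\eta$ is superharmonic, the mean of $|T|^\eta$ over this disc is $\lesssim\delta^\eta$. The real polynomials of degree less than $N$ form a finite-dimensional space, so after rescaling we get $s|\nabla g(0)|\lesssim\delta$. Hence $|d\rho_z(X)|\lesssim|\rho(z)|^{1-1/N}K_\Om(z,X)$, and the lemma follows by integration along curves.
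\end{proof}

The following proposition is the main step. Corollary~\ref{C2} proves it at once unless $t$ is much smaller than $\delta(z)$. To treat small $t$ we replace $m$ by a holomorphic function, which is nearly affine at small scales.

\begin{proposition}\label{schwarz}
For every nonempty compact set $Z\subset\Om$ there is $\delta_1>0$ with the following property. If $\phi:\Om\to\Om$ is holomorphic and $\phi(Z)\subset Z$, then
$$\phi(z+t\nu(z))\neq z\qquad\text{whenever } z\in\Om,\ \delta(z)<\delta_1\text{ and }0<t<\delta_1.$$
\end{proposition}

\begin{proof}
Suppose that $\phi(z+te)=z$, where $e=\nu(z)$, and that $\delta=\delta(z)$ and $t>0$ are small. The constants below, and the meaning of ``small'', depend only on $\Om$ and $Z$. Put
$$t'=t/\delta,\qquad\omega=\delta^\ep,\qquad\sigma=\omega^{45},\qquad p=\omega^{-10},$$
and note that $\delta^\alpha=\omega^{100}$.
\smallskip

\noindent{\bf Step 1. Estimates near $z$.} By Lemma~\ref{extremal}, $m(z+te)\le m(z)$. So Proposition~\ref{growth} gives $t'<\delta^{-\ep}$, and then \eqref{hopf} gives $(\omega t')^{10/9}\lesssim\omega^{100}$. Thus $t'\lesssim\omega^{89}$, and in particular $0<t'<\sigma$.

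Let $B_R=\{x\in\Om:k_\Om(x,z)<R\}$. For $x\in B_\omega$ we have $|x-z|\lesssim\omega$, and Lemma~\ref{kob} with $1/N<\ep$ gives $\delta(x)\approx\delta$. In particular $|e-\nu(x)|\lesssim\omega$, and Corollary~\ref{C2} applies at $x$. Since $200/11>10$ and $460/9<52$, we obtain for all $x\in B_\omega$
\begin{equation}\label{ratios}
\frac{m(x+\delta\zeta e)}{m(x)}\ge1-\omega^{10}\quad\text{if }|\zeta|\le\omega^{20},\qquad\text{and}\qquad\frac{m(x+\delta\sigma e)}{m(x)}\ge\exp(\omega^{52}).
\end{equation}
\smallskip

\noindent{\bf Step 2. An extremal problem.} Let $w=(m/m(z))^p$. For $0<R\le\omega$ set
$$A(R)=\sup\{|F(z)|:\ F\text{ is holomorphic on $B_R$ and }|F|w\le1\text{ on }B_R\}.$$
Clearly $A(R)\le1$. We claim that $A(\omega)\gtrsim\delta^{3n/\eta}$.

The function $-2\log w$ is plurisubharmonic on $\Om$ and vanishes at $z$. The Ohsawa-Takegoshi theorem \cite{OT}, for extension from a point, gives a holomorphic $F_0$ on $\Om$ with $F_0(z)=1$ and $\int_\Om|F_0|^2w^2\le C$, where $C$ depends only on $n$ and the diameter of $\Om$. Let $x\in B_\omega$. The Euclidean ball of radius $\delta^{3/\eta}$ about $x$ lies in $\Om$, and on it $m/m(x)=1+O(\delta^2)$ by Lemma~\ref{extremal}. Since $p\delta^2\le1$, we have $w\approx w(x)$ on this ball. The sub-mean value inequality gives $|F_0(x)|w(x)\lesssim\delta^{-3n/\eta}$, which proves the claim.

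Since $1/\omega$ is much larger than $\log(1/\delta)$, the function $A(R)\exp(R/\omega^2)$ is larger at $R=\omega$ than anywhere on $(0,\omega/2]$. Montel's theorem, applied to a maximizing sequence of radii and functions, shows that it attains its maximum at some $R\in[\omega/2,\omega]$. It also gives a holomorphic $F$ on $B_R$ with $|F|w\le1$ and $F(z)=A(R)>0$. By maximality, every holomorphic function $F_1$ on $B_{R'}$, where $0<R'\le R$, satisfies
\begin{equation}\label{max}
|F_1(z)|\le A(R)\exp\Big(\frac{R-R'}{\omega^2}\Big)\sup_{B_{R'}}|F_1|w.
\end{equation}
\smallskip

\noindent{\bf Step 3. The contradiction.} For $x\in B_\omega$ and $|\zeta|\le\omega^{20}$ let $\Phi_\zeta(x)=\phi(x+\delta\zeta e)$. Since $z=\phi(z+te)$ and $\delta(x)\approx\delta$,
$$k_\Om(\Phi_\zeta(x),z)\le k_\Om(x+\delta\zeta e,\,z+te)\le k_\Om(x,z)+C(|\zeta|+t').$$
So $\Phi_\zeta$ maps $B_{R'}$ into $B_R$, where $R'=R-C(|\zeta|+t')>0$. The function
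$$h(\zeta)=F(\Phi_\zeta(z))/A(R)$$
is therefore holomorphic for $|\zeta|<\omega^{20}$, and $h(t')=1$. We apply \eqref{max} to $F_1=F\circ\Phi_\zeta$. Using $|F|w\le1$ and $m\circ\phi\ge m$, we find
$$|h(\zeta)|\le\exp\Big(\frac{C(|\zeta|+t')}{\omega^2}\Big)\sup_{x\in B_\omega}\Big(\frac{m(x)}{m(x+\delta\zeta e)}\Big)^p.$$
For $\zeta=0$ the supremum is exactly $1$. For other $\zeta$ we use \eqref{ratios}. This gives
$$|h(0)|\le1+Ct'\omega^{-2},\qquad|h(\sigma)|\le\exp(C\omega^{43}-\omega^{42})\le1-\tfrac12\sigma\omega^{-3},\qquad|h|\lesssim1.$$
By Cauchy's estimates, $|h''|\lesssim\omega^{-40}$ on $[0,\sigma]$. Linear interpolation between $0$ and $\sigma$ now yields
\begin{align*}
1=h(t')&\le\Big(1-\frac{t'}\sigma\Big)|h(0)|+\frac{t'}\sigma|h(\sigma)|+Ct'\sigma\omega^{-40}\\
&\le1+t'\Big(C\omega^{-2}-\frac12\omega^{-3}+C\omega^5\Big).
\end{align*}
Since $t'>0$, this is impossible when $\omega$ is small.
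\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
If $\phi$ has a fixed point, then $\{\phi^k\}$ is not compactly divergent. Conversely, suppose that $\{\phi^k\}$ is not compactly divergent. The domain $\Om$ is taut \cite{KR}. On a taut manifold, a holomorphic self-map whose iterates are not compactly divergent has relatively compact orbits \cite[Theorem 1.1]{A3}. Let $Z$ be the closure of one orbit, so that $Z$ is a compact subset of $\Om$ with $\phi(Z)\subset Z$.

Take $\delta_1$ from Proposition~\ref{schwarz}. We may assume it so small that $\Om_1=\{z\in\Om:\delta(z)\ge\delta_1\}$ is a compact manifold with boundary and that
$$\pi(z)=\begin{cases}z&\text{if }z\in\Om_1,\\ z+(\delta_1-\delta(z))\nu(z)&\text{if }z\in\Om\setminus\Om_1\end{cases}$$
is a deformation retraction of $\Om$ onto $\Om_1$. The continuous map $\pi\circ\phi:\Om_1\to\Om_1$ has Lefschetz number $\Lambda(\phi)\ne0$, so it has a fixed point $x$. Let $z=\phi(x)$. If $z\notin\Om_1$, then $x=\pi(z)=z+t\nu(z)$ with $0<t<\delta_1$, which contradicts Proposition~\ref{schwarz}. Hence $z\in\Om_1$, and $\phi(x)=\pi(z)=x$.
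\end{proof}

\begin{remark}
The proof locates the fixed point uniformly. For each nonempty compact set $Z\subset\Om$ there is a compact set $\Om_1\subset\Om$ which contains a fixed point of every holomorphic self-map $\phi$ with $\phi(Z)\subset Z$ and $\Lambda(\phi)\neq0$.
\end{remark}

\begin{proof}[{\bf Proof of Corollary~\ref{cor1}}]
Let $\phi$ have no fixed point. Since $\Lambda(\phi)=1$, Theorem~\ref{main} shows that $\{\phi^k\}$ is compactly divergent. On a taut visibility domain, either all orbits of a holomorphic self-map are relatively compact, or its iterates converge locally uniformly to a boundary point \cite[Theorem 1.8]{BM}. This settles (c).

By \cite[Theorem 1.10]{BZ}, the same dichotomy holds on a bounded taut domain provided that $k_\Om(z_0,z)\lesssim1+|\log\delta(z)|$ for fixed $z_0$, and that $M(s)/s$ is integrable near $0$, where
$$M(s)=\sup\{1/K_\Om(z,X):\ \delta(z)\le s,\ |X|=1\}.$$
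The first condition holds on every smoothly bounded domain. In case (a), Cho's estimate \cite{Cho} gives $M(s)\lesssim s^\gamma$ for some $\gamma>0$. In case (b), Khanh's estimate \cite{Kha} (see also \cite[Section 2]{KT}) gives $M(s)\lesssim\int_{1/s}^\infty\frac{dt}{tf(t)}$, so that
$$\int_0^1M(s)\frac{ds}{s}\lesssim\int_1^\infty\frac{\ln t}{tf(t)}\,dt<\infty.$$
In both cases the second condition holds, and the corollary follows.
\end{proof}

\end{document}
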